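\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Bcal}{\mathscr{B}}
\newcommand{\Scal}{\mathscr{S}}
\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\rk}{\mathrm{rank}\,}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The optimal exponent in Watkins' conjecture for quadratic twists}
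\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watkins' conjecture predicts that $2^r$ divides the modular degree of an elliptic curve of rank $r$. We show that for the quadratic twists of any elliptic curve $E$ over $\Q$ the exponent $r$ can be raised to $\gamma s-O_E(1)$, where $s\ge r$ is the $2$-Selmer rank and $\gamma=\gamma(E)\ge 5/2$ is explicit. If $E$ has a rational point of order $2$, then $\gamma\ge 7/2$. The constant $\gamma(E)$ is best possible for every $E$. When the $2$-division field has degree $6$, no $2$-power descent of bounded depth can improve it.
\end{abstract}

\maketitle

\section{Selmer ranks and modular degree}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$. Since $E$ is modular \cite{Wiles,TW,BCDT}, there are non-constant morphisms $X_0(N)\to E$ over $\Q$ taking $i\infty$ to the origin. Let $\phi_E$ be one of least degree. That degree is the \emph{modular degree} $m_E$. Writing $v_2$ for the $2$-adic valuation, Watkins \cite{Watkins} proposed the following on the basis of his computations.

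\begin{conjecture}[Watkins]
The inequality $\rk E(\Q)\le v_2(m_E)$ holds for all elliptic curves $E/\Q$.
\end{conjecture}

Dummigan \cite{Dummigan} related this to $2$-adic deformation theory. Curves of odd modular degree are studied in \cite{CE,Yazdani,KK}, and further cases are proved in \cite{CP,BK,KS}. Our starting point is a theorem of Esparza-Lozano and Pasten \cite{ELP}. Let $E^{(D)}$ be the twist of $E$ by a fundamental discriminant $D$, let $c_E$ be the Manin constant, and let $\omega$ count distinct prime factors. They proved the conjecture for $E^{(D)}$ when $E$ has a rational point of order $2$, has minimal conductor among its twists, and
\[
\omega(D)\ge 6+5\omega(N)-v_2(m_E/c_E^2).
\]
Caro \cite{Caro} removed the condition on $D$ when $N$ is a prime power; see also \cite{HK}.

The argument of \cite{ELP} compares a lower bound $3\omega(D)-O_E(1)$ for $v_2(m_{E^{(D)}})$ with an upper bound $2\omega(D)+O_E(1)$ for the rank. So it gives $v_2(m_{E^{(D)}})\ge \frac32\rk E^{(D)}(\Q)-O_E(1)$, and the estimates of \cite{Caro} give the coefficient $2$ for two particular curves. In this paper we determine, for every $E$, the best coefficient for the $2$-Selmer rank
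\[
s(E)=\dim \Sel_2(E)-\dim E(\Q)[2]\ \ge\ \rk E(\Q).
\]

Put $V=E[2]$ and $K=\Q(V)$. Let $\Bcal\subseteq\End(V)$ be the $\F_2$-span of the image of $G=\Gal(\overline{\Q}/\Q)$. For a prime $p\nmid 2N$ put
\[
w_p=v_2\big((p-1)(p+1-a_p(E))(p+1+a_p(E))\big),\qquad d_p=\dim E(\F_p)[2].
\]
If $d_p=2$, a Frobenius element at $p$ acts on $E[4]$ as $1+2X_p$, with $X_p\in \End(V)$ defined up to conjugation by $G$. We set
\[
\kappa_p=\begin{cases}
1&\text{if $d_p=2$ and $X_p\notin\Bcal$,}\\
0&\text{if $d_p=1$, $E(\Q)[2]\ne 0$ and $4\nmid \#E(\F_p)$,}\\
d_p&\text{otherwise,}
\end{cases}
\qquad\quad
\gamma(E)=\min_{p\,:\,\kappa_p>0}\frac{w_p}{\kappa_p}.
\]
Finally, let $b(E)=2\omega(2N)$ if $E(\Q)[2]\neq 0$, and $b(E)=2\omega(2N)+2+s(E)$ otherwise. Every twist family has a member of minimal conductor, and \emph{from now on $E$ denotes such a member}.

\begin{theorem}\label{ThmMain}
For every fundamental discriminant $D$ we have
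\begin{equation}\label{EqnMain}
v_2(m_{E^{(D)}})\ \ge\ \gamma(E)\big(s(E^{(D)})-b(E)\big)+v_2(m_E/c_E^2)-4.
\end{equation}
Conversely, there is a sequence of fundamental discriminants $D$ along which $s(E^{(D)})\to\infty$ and $v_2(m_{E^{(D)}})=\gamma(E)\,s(E^{(D)})+O_E(1)$.
\end{theorem}

The constant $\gamma(E)$ depends only on the image of the $2$-adic representation of $E$. Let $\Delta_E$ be the minimal discriminant.

\begin{theorem}\label{ThmValues}
\begin{itemize}
\item[(i)] Suppose that $E(\Q)[2]=0$. If $-\Delta_E$ is not a square, then $\gamma(E)=5/2$. If it is a square, then $\gamma(E)=3$, unless $\Gal(\overline\Q/K)$ acts on $E[4]$ through $\pm1$, in which case $\gamma(E)=4$.
\item[(ii)] If $E(\Q)[2]\simeq\Z/2\Z$, then $\gamma(E)\ge 7/2$, with equality for $y^2=x^3+4x$.
\item[(iii)] If $E(\Q)[2]\simeq(\Z/2\Z)^2$, then $\gamma(E)\ge 4$, with equality for $y^2=(x-1)(x^2-4)$. For the congruent number curve $y^2=x^3-x$ we have $\gamma(E)=9/2$.
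\end{itemize}
\end{theorem}

In the form of the theorem of \cite{ELP}, we obtain:

\begin{corollary}\label{CorMain}
Write $s=s(E^{(D)})$ and $v_0=v_2(m_E/c_E^2)$.
\begin{itemize}
\item[(i)] If $E(\Q)[2]\ne0$, then $2^s\mid m_{E^{(D)}}$ when $3\omega(D)\ge 5\omega(2N)+4-v_0$, and $8^s\mid m_{E^{(D)}}$ when $\omega(D)\ge 7\omega(2N)+4-v_0$.
\item[(ii)] For any $E$, we have $4^s\mid m_{E^{(D)}}$ when $\omega(D)\ge \omega(2N)+2b(E)+4-v_0$.
\item[(iii)] If $0\le\lambda<\gamma(E)$, then $v_2(m_{E^{(D)}})\ge\lambda s$ whenever $\omega(D)$ is large enough in terms of $E$ and $\lambda$. This is false for every $\lambda>\gamma(E)$.
\end{itemize}
\end{corollary}

One might hope for a larger coefficient for the Mordell--Weil rank by means of a $4$-descent, an $8$-descent, and so on. For generic $E$ this is impossible.

\begin{theorem}\label{ThmDeep}
Suppose that $[K:\Q]=6$, and let $k\ge1$. There are fundamental discriminants $D$, with $s=s(E^{(D)})$ arbitrarily large, such that
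\[
\Sel_{2^k}(E^{(D)})\simeq(\Z/2^k\Z)^s\qquad\text{and}\qquad v_2(m_{E^{(D)}})\le\gamma(E)\,s+3\cdot2^k+O_E(1).
\]
\end{theorem}

Our optimality statements concern Selmer groups. For the Mordell--Weil rank itself, the optimality of any coefficient would imply that ranks are unbounded, and we make no such claim. In fact, since the rank and the $w_p$ are isogeny invariants, the proof of \eqref{EqnMain} gives $v_2(m_{E^{(D)}})\ge\gamma(E')\rk E^{(D)}(\Q)-O_E(1)$ for each $E'$ isogenous to $E$. For $y^2=x^3+4x$ this raises $7/2$ to $9/2$.

We take the lower bound for the modular degree from \cite{ELP}; the new work is on the side of the Selmer groups. Controlling them through Frobenius conditions follows Mazur and Rubin \cite{MR}, and the matrices of Section \ref{SecSharp} are of the kind used by Monsky \cite{HB}. Section \ref{SecDeep} relies on Smith's idea \cite{Smith1,Smith2} that iterated differences of higher Cassels--Tate pairings are governed by Frobenius elements. The variation of the first pairing under twists that preserve the $2$-Selmer group is due to Morgan \cite{Morgan}. What we need in addition is a number of twisting primes that does not grow with the Selmer rank.

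\section{Preliminaries}

Let $S$ consist of $\infty$ and the primes dividing $2N$, and let $\Pcal(D)$ be the set of primes $p\mid D$ outside $S$. Quadratic characters and the Weil pairing $e$ on $V$ are written additively, with values in $\F_2$. The character of $\Q(\sqrt D)$ is $\chi_D$, and $p^*=(-1)^{(p-1)/2}p$.

\subsection{Modular degree of a twist}
Let $f_E$ be the newform of $E$ and $\omega_E$ a N\'eron differential. The Manin constant $c_E>0$ is defined by $\phi_E^*\omega_E=\pm2\pi i c_Ef_E(z)dz$. It is an integer \cite{Edixhoven}.

\begin{lemma}[Lemma 3.1 in \cite{ELP}]\label{LemmaLower}
For every fundamental discriminant $D$ we have
\[
v_2(m_{E^{(D)}})\ge v_2(m_E/c_E^2)-4+\sum_{p\in\Pcal(D)}w_p.
\]
\end{lemma}

\begin{lemma}[Reverse inequality]\label{LemmaUpper}
If $D$ is coprime to $2N$, then $v_2(m_{E^{(D)}})\le\sum_{p\mid D}w_p+O_E(1)$.
\end{lemma}

\begin{proof}
The twist has conductor $ND^2$. By \cite[Section 2]{Watkins} (see also \cite[Theorem 1]{Delaunay}),
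\[
\frac{m_{E^{(D)}}}{c_{E^{(D)}}^2}=\frac{m_E}{c_E^2}\prod_{p\mid D}(p-1)(p+1-a_p(E))(p+1+a_p(E)).
\]
So it suffices to bound $c_{E^{(D)}}$, which we do by a twisting argument like that of Stevens \cite{Stevens}. Let $\Lambda$ be the period lattice of $\omega_E$. By the Manin--Drinfeld theorem there is an integer $t\ge 1$ such that $2\pi i t\int_\alpha^\beta f_E\,dz\in\Lambda$ for all $\alpha,\beta\in\mathbb{P}^1(\Q)$. The minimal discriminant of $E^{(D)}$ is $D^6\Delta_E$ and its N\'eron lattice is $\Lambda/\sqrt D$. Moreover,
\[
f_{E^{(D)}}(z)=\frac1{\sqrt D}\sum_{a\bmod |D|}\left(\frac Da\right)f_E\left(z+\frac a{|D|}\right).
\]
Hence the periods of $2\pi itf_{E^{(D)}}dz$ lie in $\Lambda/\sqrt D$, and integration from $i\infty$ defines a morphism $\phi:X_0(ND^2)\to E^{(D)}$ over $\C$. It satisfies $c_{E^{(D)}}\phi=\pm t\phi_{E^{(D)}}$. Morphisms taking $i\infty$ to the origin form a torsion-free group, so $\phi$ is defined over $\Q$. The minimality of $\deg\phi_{E^{(D)}}$ gives $c_{E^{(D)}}\le t$.
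\end{proof}

\subsection{Local conditions}
We view the $2$-Selmer groups of all the twists inside $H^1(\Q,V)$. We use the following standard facts \cite[Chapter I]{Milne}. Each local Kummer image is its own annihilator for the Tate pairing $\langle\,,\rangle_v$. At an odd prime of good reduction it is the unramified subgroup. The sum over all places of the local pairings of two global classes is zero; we call this \emph{reciprocity}.

Let $p\notin S$. In a decomposition group at $p$ choose a Frobenius lift $F$ and a lift $\tau$ of a generator of tame inertia. The spaces $U=V^F$ and $U'=V/(F-1)V$ have dimension $d_p$ and are in duality under $e$. The map $c\mapsto(c(\tau),c(F))$ is an isomorphism $H^1(\Q_p,V)\to U\oplus U'$. Define $\xi:U\to U'$ by $\xi u=(F-1)\tilde u$, where $\tilde u\in E[4]$ and $2\tilde u=u$. If $d_p=2$, then $\xi=X_p$ and $p\equiv 1+2\tr X_p\bmod 4$. If $d_p=1$, then $U=(F-1)V$, and $\xi=0$ exactly when $E(\F_p)$ has a point of order $4$, that is, when $4\mid\#E(\F_p)$.

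\begin{lemma}[Kummer image of a ramified twist]\label{LemmaLocal}
Let $\chi$ be a ramified quadratic character of $\Q_p$, and put
\[
\partial_\chi c=c(F)+(\xi+\chi(F))c(\tau)\in U'.
\]
The Kummer image of the twist of $E$ by $\chi$ is $\ker\partial_\chi$. For all $c,c'\in H^1(\Q_p,V)$,
\begin{equation}\label{EqnPairing}
\langle c,c'\rangle_p=e(\partial_\chi c,c'(\tau))+e(c(\tau),\partial_\chi c').
\end{equation}
\end{lemma}

\begin{proof}
The Kummer class of the $2$-torsion point $u\in U$ of the twist is $g\mapsto(-1)^{\chi(g)}g\tilde u-\tilde u$. Its values at $\tau$ and $F$ are $u$ and $\xi u+\chi(F)u$. These classes make up $\ker\partial_\chi$, which has the same dimension $d_p$ as the Kummer image. Any $c$ is the sum of a class in $\ker\partial_\chi$ and an unramified class $c_0$ with $c_0(F)=\partial_\chi c$. Both subspaces are isotropic and $\langle c_0,c'\rangle_p=e(c_0(F),c'(\tau))$, so \eqref{EqnPairing} follows.
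\end{proof}

\subsection{The constant $\gamma(E)$}
According as $[K:\Q]=1,2,3,6$, the algebra $\Bcal$ consists of the scalars, of the trace zero endomorphisms preserving $E(\Q)[2]$, of a copy of $\F_4$, or of all of $\End(V)$.

\begin{lemma}[Size of $w_p$]\label{LemmaWeights}
We have $w_p\ge2d_p+1$. If $4\mid\#E(\F_p)$, then $w_p\ge5$, and $w_p\ge7$ if moreover $p\equiv1\bmod4$. If $F$ acts on the $2$-adic Tate module as $\pm(1+4Y)$, then $w_p=6+v_2(p-1)+v_2(\det Y)\ge8$.

In particular, if $E(\Q)[2]\neq0$, then $w_p\ge3,5,7$ for $\kappa_p=0,1,2$ respectively.
\end{lemma}

\begin{proof}
The numbers $p+1\mp a_p(E)=\det(1\mp F)$ are the orders of $E(\F_p)$ and of its non-trivial twist, so both are divisible by $2^{d_p}$. Their sum is $2(p+1)$. Hence if $4$ divides one of them it divides both, and if also $p\equiv1\bmod 4$, then $8$ divides one of them. When $F=\pm(1+4Y)$ they equal $16\det Y$ and $4\det(1+2Y)$ in some order, and $p\equiv 1\bmod 4$.

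Suppose that $E(\Q)[2]\ne0$. Then $d_p\ge1$, and $\kappa_p\ge1$ implies $4\mid\#E(\F_p)$. If $\kappa_p=2$, then $\tr X_p=0$, so $p\equiv1\bmod4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmValues}]
(i) Lemma \ref{LemmaWeights} gives $\gamma(E)\ge5/2$. Let $\zeta\in\Bcal$ be an element of order $3$ in the image of $G$. For $X\in\End(V)$, the sum $\sum_{i=0}^2\zeta^iX\zeta^{-i}$ lies in $\F_2[\zeta]$ and has the same trace as $X$. Hence a $G$-stable subgroup of $\End(V)$ that contains an element of trace $1$ contains $\zeta$ or $\zeta^2$. Let $\mathscr N$ be the group of those $X$ for which $1+2X$ is in the image of $G$ on $E[4]$.

If $-\Delta_E$ is not a square, then $\sqrt{-1}\notin K$, so $\mathscr N$ has an element of trace $1$. By Chebotarev's theorem there is $p$ with $d_p=2$ and $X_p\in\{\zeta,\zeta^2\}$. As $X_p$ and $1+X_p$ are invertible, $w_p=1+2+2$ and $\kappa_p=2$.

Now let $-\Delta_E$ be a square. Then $[K:\Q]=6$, $\kappa_p=d_p$, and $\mathscr N$ consists of elements of trace $0$. Primes with $d_p=2$ are $1\bmod 4$ and have $w_p\ge7$, while primes with $d_p=1$ are $3\bmod4$. Thus $\gamma(E)\ge3$.

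Suppose that $\mathscr N$ contains a non-scalar $X$. Then $X\notin\F_2[\zeta]$, so $\tr(\sigma X)=1$ for some involution $\sigma$ of $V$. If $g$ is a lift of $\sigma$ in the image of $G$ on $E[4]$, one of $g$ and $g(1+2X)$ has trace $2\bmod4$. A corresponding prime has $w_p=3$ and $\kappa_p=1$.

Suppose instead that $\mathscr N$ consists of scalars. If $d_p=1$, then $F^2=a_p(E)F+1$ is scalar on $E[4]$, so $4\mid a_p(E)$ and $w_p\ge5$. If $d_p=2$, then $w_p\ge8$. The elements of $\Gal(\overline\Q/K)$ act as $\pm(1+4Y)$, and the $Y\bmod 2$ form a $G$-stable group. It has an element of trace $1$ because $\sqrt2\notin K$. So it contains $\zeta$ or $\zeta^2$, and a corresponding prime has $w_p=8$ and $\kappa_p=2$.

(ii), (iii) The inequalities follow from Lemma \ref{LemmaWeights}. For $y^2=x^3+4x$ we have $\#E(\F_5)=8$, $d_5=2$ and $\tr X_5=0$. The rational point $(2,4)$ of order $4$ shows that $X_5$ kills $E(\Q)[2]$. So $\kappa_5=2$ and $w_5=7$. For $y^2=(x-1)(x^2-4)$ the differences of the roots are squares modulo $13$, so $E(\F_{13})\simeq(\Z/4\Z)^2$, $\kappa_{13}=2$ and $w_{13}=8$. For $y^2=x^3-x$ the $x$-coordinates of $E[4]$ generate $\Q(\sqrt{-1},\sqrt2)$. So $\kappa_p=2$ exactly when $p\equiv1\bmod8$, and then $w_p\ge9$. Equality holds for $p=73$, where $a_p(E)=-6$. The remaining primes have $\kappa_p=1$ and $w_p\ge5$.
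\end{proof}

\section{Consequences of a refined $2$-descent}

\begin{proposition}\label{PropDescent}
For every fundamental discriminant $D$ we have $s(E^{(D)})\le b(E)+\sum_{p\in\Pcal(D)}\kappa_p$.
\end{proposition}

\begin{proof}
Write $\Pcal=\Pcal(D)$, and choose $F_p,\tau_p,U_p$ as above for $p\in\Pcal$. Let $\Sigma\subseteq\Sel_2(E^{(D)})$ consist of the classes that are trivial at every place of $S$. The dimension of $E^{(D)}(\Q_v)/2E^{(D)}(\Q_v)$ is at most $2$ for odd $v$, at most $3$ for $v=2$, and at most $1$ for $v=\infty$. Each bound drops by one if $\Delta_E$ is not a square in $\Q_v$. If this happens at $n_0$ places of $S$, then
\begin{equation}\label{EqnCodim}
\dim\Sel_2(E^{(D)})\le\dim\Sigma+2\omega(2N)+2-n_0.
\end{equation}
Let $r:\Sigma\to\bigoplus_{p\in\Pcal}U_p$ be the map $x\mapsto(x(\tau_p))_p$. Its kernel lies in $\Sel_2(E)$, and it is zero if $K=\Q$. So when $[K:\Q]\ne2$ it suffices to prove $\dim r(\Sigma)\le\sum_{p\in \Pcal}\kappa_p$. For $[K:\Q]=6$ this is clear, as $\kappa_p=d_p$.

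\emph{The cases $[K:\Q]=1,3$.} Here $d_p\in\{0,2\}$. Let $Y\in\End_G(V)$ and $x,x'\in\Sigma$, and put $u=r(x)$, $u'=r(x')$. If $d_p=2$, then at $p$ we have $\partial_{\chi_D}x=0$ and $\partial_{\chi_D}(Yx')=[X_p,Y]u_p'$. Reciprocity for $x$ and $Yx'$, together with \eqref{EqnPairing}, gives
\begin{equation}\label{EqnCommutator}
\sum_{p\in\Pcal,\ d_p=2}e(u_p,[X_p,Y]u'_p)=0.
\end{equation}
By linearity this still holds after extending scalars to $\overline\F_2$. Choose $Y\in\End_G(V)\otimes\overline\F_2$ with two distinct eigenvalues as follows. If $[K:\Q]=3$, let $Y$ generate $\Bcal=\F_4$. If $K=\Q$, let both eigenlines of $Y$ be defined over $\F_8$ but not over $\F_2$. In either case an element $X\in\End(V)\smallsetminus\Bcal$ preserves neither eigenline, so $[X,Y]$ is invertible. The bilinear form \eqref{EqnCommutator} on $\bigoplus U_p$ therefore has rank at least $2\sum(d_p-\kappa_p)$. A subspace on which a bilinear form vanishes has codimension at least half the rank of the form. Hence $\dim r(\Sigma)\le\sum\kappa_p$.

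\emph{The case $[K:\Q]=2$.} Let $V_0=E(\Q)[2]$. We identify $H^1(\Q,V_0)$ and $H^1(\Q,V/V_0)$ with the group of quadratic characters. Let $A$ be the image of $\Sigma$ in $H^1(\Q,V/V_0)$, and let $\widetilde B$ be its preimage in $H^1(\Q,V_0)$. Both globally and locally, the kernel of $H^1(V_0)\to H^1(V)$ is generated by the character of $K=\Q(\sqrt{\Delta_E})$. Thus $\dim\Sigma=\dim A+\dim\widetilde B-1$, and the subgroup $B\subseteq\widetilde B$ of characters trivial at all places of $S$ has codimension at most $n_0$. By \eqref{EqnCodim}, it suffices to prove $\dim A+\dim B\le\sum\kappa_p$.

The characters in $A$ and $B$ are unramified outside $\Pcal$, so they are determined by their values at the $\tau_p$. Lemma \ref{LemmaLocal} gives the following at $p\in\Pcal$.
\begin{itemize}
\item If $d_p=1$, then $A$ is unramified at $p$, because $U_p=V_0$. If moreover $\kappa_p=0$, then $\xi\ne0$ and $B$ is unramified at $p$ too.
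\item If $d_p=2$ and $X_pV_0\not\subseteq V_0$, then $\kappa_p=1$ and $B$ is unramified at $p$.
\item If $d_p=2$, $X_pV_0\subseteq V_0$ and $\tr X_p=0$, then $\kappa_p=2$.
\end{itemize}
In each of these cases at most $\kappa_p$ of the two groups ramify at $p$. Let $\Pcal^*$ be the set of remaining primes, and let $A^*\subseteq A$ and $B^*\subseteq B$ be the subgroups unramified outside $\Pcal^*$. Then
\[
\dim A+\dim B\le\dim A^*+\dim B^*+\sum_{p\in\Pcal\smallsetminus\Pcal^*}\kappa_p.
\]
For $p\in\Pcal^*$ we have $\kappa_p=1$, $p\equiv3\bmod4$ and $X_pV_0\subseteq V_0$. By Lemma \ref{LemmaLocal}, the restrictions of $A^*$ to $\Q_p$ are multiples of a single ramified character. As $p\equiv 3\bmod 4$, the Hilbert symbol of this character with itself is non-trivial. Hilbert reciprocity gives $\sum_{p\in\Pcal^*}\alpha(\tau_p)\alpha'(\tau_p)=0$ for all $\alpha,\alpha'\in A^*$. So $\dim A^*\le\frac12\#\Pcal^*$. The same argument applies to $B^*$.
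\end{proof}

\begin{proof}[Proof of \eqref{EqnMain}]
We have $w_p\ge\gamma(E)\kappa_p$ for every $p\notin S$. Now combine Lemma \ref{LemmaLower} with Proposition \ref{PropDescent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
If $w_p\ge\lambda\kappa_p+\mu$ for all $p\notin S$, with $\lambda,\mu\ge0$, the same two results give
\[
v_2(m_{E^{(D)}})\ge\lambda(s-b(E))+\mu\big(\omega(D)-\omega(2N)\big)+v_0-4.
\]
By Lemma \ref{LemmaWeights} we may take $(\lambda,\mu)=(1,3)$ or $(3,1)$ in (i), and $(2,1)$ in (ii). In (iii) take $\mu=1-\lambda/\gamma(E)$. The last assertion follows from the second part of Theorem \ref{ThmMain}, proved below, because $\omega(D)\to\infty$ when $s\to\infty$.
\end{proof}

\section{Twists with large Selmer group}\label{SecSharp}

We now show that each $\kappa_p$ in Proposition \ref{PropDescent} is best possible.

\begin{proposition}\label{PropSharp}
Let $p_0\notin S$ be a prime with $\kappa_{p_0}>0$. Let $D_0$ be $1$ or a fundamental discriminant coprime to $2N$, and let $n>0$ be even. There are distinct primes $p_1,\dots,p_{n+1}$ not dividing $2ND_0$, all with $w_{p_i}=w_{p_0}$, such that $D=D_0p_1^*\cdots p_{n+1}^*$ satisfies
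\[
\dim\Sel_2(E^{(D)})\ge\kappa_{p_0}n-6.
\]
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_{p_0}$ and $d=d_{p_0}$. Fix $k>w_{p_0}$ and a Frobenius element $g$ at $p_0$. Let $\Omega\subseteq G$ be the open set of elements acting on $E[2^k]$ as $g$ does. All primes $p\notin S$ with a Frobenius lift in $\Omega$ have the same $w_p$, $U$, $U'$ and $\xi$ as $p_0$. Let $\Bcal_g$ be the image of $\Bcal$ in $\Hom(U,U')$. If $\kappa=d$, then $\xi\in\Bcal_g$, by the definition of $\kappa$. Otherwise $d=2$ and $\kappa=1$.

\emph{Step 1: Classes attached to a prime.} Let $K_g\subseteq K$ be the fixed field of $g$. Choose a finite set of places $S_1$, containing $S$ and the primes dividing $D_0$, such that the ring of $S_1$-integers of $K_g$ is principal. A \emph{marked prime} is a prime $p\notin S_1$ together with a place of $\overline\Q$ above it and elements $F,\tau$ of its decomposition group as before, with $F\in\Omega$. We write $\partial$ for $\partial_\chi$, where $\chi$ is the ramified local character with $\chi(F)=0$.

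The decomposition group of a marked prime fixes $K_g$. Choose a generator $\pi$, in the $S_1$-integers, of the prime of $K_g$ below the chosen place. Let $\psi$ be the character of $K_g(\sqrt\pi)$. For $u\in U$ put $x_u=\mathrm{Cor}_{K_g/\Q}(\psi u)\in H^1(\Q,V)$. For $h\in\Gal(\overline\Q/K)$ we have
\begin{equation}\label{EqnCor}
x_u(h)=\sum_{\sigma\in G/\Gal(\overline\Q/K_g)}\psi(\sigma^{-1}h\sigma)\,\sigma u.
\end{equation}
So $x_u$ is unramified outside $S_1\cup\{p\}$ and $x_u(\tau)=u$. Hence $x_u(\sigma\tau\sigma^{-1})=\sigma u$ for $\sigma\in G$.

For $h\in\Omega$, the map $U\to U'$, $u\mapsto x_u(h)$, lies in $\Bcal_g$. If $d=2$ this follows from \eqref{EqnCor}. If $d=1$ and $[K:\Q]=6$, then $\Bcal_g=\Hom(U,U')$. If $d=1$ and $[K:\Q]=2$, then $x_u=\psi u$ takes values in $U=(g-1)V$, so the map is zero.

\emph{Step 2: A sequence of similar primes.} The \emph{colour} of a marked prime is the pair $(Z,\ell)$, where $Z\in\xi+\Bcal_g$ is the map $u\mapsto\partial x_u$ at $p$, and $\ell:U\to\bigoplus_{v\in S_1}H^1(\Q_v,V)$ sends $u$ to the localization of $x_u$. There are finitely many colours, and by Chebotarev's theorem the elements $F$ of marked primes are dense in $\Omega$. So the $F$ of some one colour $(Z,\ell)$ are dense in a non-empty open set. We may take this set to be a coset $\Omega'\subseteq\Omega$ of $\Gal(\overline\Q/K')$, with $K'/\Q$ finite and Galois. Density survives the removal of finitely many primes, since the condition $\det F=p$ on the Tate module defines a closed nowhere dense subset of $G$.

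We successively choose marked primes $p_1,\dots,p_n$ of this colour, distinct and unramified in $K'$, with elements $F_i,\tau_i$ and classes $x_{i,u}$. Let $M_{ji}:U\to U'$ send $u$ to $\partial x_{i,u}$ at $p_j$. Thus $M_{jj}=Z$, and $M_{ji}u=x_{i,u}(F_j)$ for $i\ne j$.

When choosing $p_j$, we can prescribe all the $M_{ji}$ with $i<j$ arbitrarily in $\Bcal_g$. Indeed, replacing $h\in\Omega'$ by $h\sigma\tau_i\sigma^{-1}\in\Omega'$ adds $\sigma u$ to $x_{i,u}(h)\in U'$ and does not change $x_{i',u}(h)$ for $i'\ne i$. So the prescribed values are taken on a non-empty open subset of $\Omega'$.

Apply reciprocity to $x_{i,u}$ and $x_{j,u'}$. By \eqref{EqnPairing} it says that $e(M_{ji}u,u')+e(u,M_{ij}u')=\langle\ell u,\ell u'\rangle$, also when $i=j$. Comparing with that case, we get
\begin{equation}\label{EqnRecip}
e((M_{ji}+Z)u,u')=e(u,(M_{ij}+Z)u')\qquad\text{for all }i,j.
\end{equation}

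\emph{Step 3: The last prime.} Let $\alpha_{11},\dots,\alpha_{nn}\in\F_2$ be given. Multiplying an element of $\Omega$ by $\tau_j$ keeps it in $\Omega$ and changes its action on $\sqrt{p_j}$, but on no other $\sqrt{p_i}$. By Chebotarev's theorem and quadratic reciprocity, there is a new prime $p_{n+1}\notin S_1$ with Frobenius in $\Omega$ such that $\chi_D(F_j)=\alpha_{jj}$ for $1\le j\le n$. For $u_1,\dots,u_n\in U$ consider the conditions
\begin{equation}\label{EqnSystem}
\sum_iu_i=0,\qquad \alpha_{jj}u_j+\sum_iM_{ji}u_i=0\ \text{ in }U'\quad(1\le j\le n).
\end{equation}
They say that $x=\sum_ix_{i,u_i}$ is trivial at the places of $S_1$ and satisfies the Selmer conditions of $E^{(D)}$ at $p_1,\dots,p_n$. The class $x$ is unramified elsewhere, and it determines $u_i=x(\tau_i)$. Asking it to be trivial at $p_{n+1}$ imposes at most two more linear conditions, and puts it in $\Sel_2(E^{(D)})$. It remains to arrange that the solutions of \eqref{EqnSystem} have dimension at least $\kappa n-4$.

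\emph{Step 4: The choice of the matrix.} Suppose that $\kappa=d$. Then $Z\in\Bcal_g$, and we prescribe $M_{ji}=Z$ for $i<j$. By \eqref{EqnRecip}, $M_{ji}=Z$ for all $i,j$. With $\alpha_{jj}=0$, the system reduces to $\sum u_i=0$, and its solutions have dimension $\kappa(n-1)$.

Suppose that $d=2$ and $\kappa=1$. Write $X=\xi$ and $t=\tr X$, so that $Z+X\in\Bcal$ and
\begin{equation}\label{EqnTrace}
e(Xu,u')+e(u,Xu')=t\,e(u,u').
\end{equation}
Let $J$ be the $n\times n$ matrix with all entries $1$. As $n$ is even, $\Theta=1+J$ is the Gram matrix of a non-degenerate alternating form on $\F_2^n$. Identify this space isometrically with $(V,e)^{n/2}$, and let $A_0$ be the matrix corresponding to $X^{\oplus n/2}$. By \eqref{EqnTrace}, the matrix $A=(\alpha_{ij})=\Theta A_0$ satisfies $A+A^T=t\Theta$. That is, $\alpha_{ij}+\alpha_{ji}=t$ for $i\ne j$.

Prescribe $M_{ji}=Z+X+\alpha_{ji}$ for $i<j$. By \eqref{EqnRecip} and \eqref{EqnTrace}, this formula then holds for all $i\ne j$. So \eqref{EqnSystem} becomes
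\[
\sum_i u_i=0,\qquad (A\otimes1+1\otimes X)(u_i)_i=0.
\]
Since $X$ is conjugate to its transpose, the kernel of $X\otimes1+1\otimes X$ on $V\otimes V$ is isomorphic to the centralizer of $X$, which has dimension at least $2$. Hence $A_0\otimes1+1\otimes X$ has kernel of dimension at least $n$. The matrix $A-A_0=JA_0$ has rank at most $1$, so the solutions have dimension at least $n-4$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmMain}]
Choose $p_0$ with $w_{p_0}=\gamma(E)\kappa_{p_0}$ and $\kappa_{p_0}>0$. Apply Proposition \ref{PropSharp} with $D_0=1$ and $n\to\infty$. Then $s(E^{(D)})\ge\kappa_{p_0}n-8$, and Lemma \ref{LemmaUpper} gives
\[
v_2(m_{E^{(D)}})\le(n+1)w_{p_0}+O_E(1)\le\gamma(E)\,s(E^{(D)})+O_E(1).
\]
The opposite inequality is \eqref{EqnMain}.
\end{proof}

\section{Higher descents}\label{SecDeep}

In this section $[K:\Q]=6$. Theorem \ref{ThmDeep} will follow by iterating the next result.

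\begin{proposition}\label{PropDeep}
Let $E'$ be a quadratic twist of $E$ such that each non-zero class in $\Sel_2(E')$ is ramified at some prime outside $S$. Suppose that $\Sel_{2^j}(E')\simeq(\Z/2^j\Z)^s$ for some $j\ge1$. Then there is a product $d$ of $2^j$ distinct primes $q$ of good reduction for $E'$, with $q\equiv9\bmod16$ and $a_q(E')$ odd, such that
\[
\Sel_2(E'^{(d)})=\Sel_2(E')\qquad\text{and}\qquad\Sel_{2^{j+1}}(E'^{(d)})\simeq(\Z/2^{j+1}\Z)^s.
\]
\end{proposition}

We keep these hypotheses until the proposition is proved. Put $\Ocal=\Z/2^{j+2}\Z$ and $W=E'[2^{j+2}]$. Let $S'$ consist of $\infty$, $2$ and the bad primes of $E'$.

\subsection{Selmer matrices}
A non-zero class in $\Sel_2(E')$ restricts to a non-zero $G$-equivariant homomorphism on the Galois group of $\Q(E[2^{j+3}])$, because it ramifies outside $S$. This homomorphism is onto the irreducible module $V$. So it remains non-zero over any quadratic extension, and hence over $\Q(E'[2^{j+3}])$. We can therefore choose a finite set $R$ of primes outside $S'$, split completely in $\Q(E'[2^{j+3}])$, such that $\Sel_2(E')$ injects into $\bigoplus_{r\in R}H^1(\Q_r,V)$.

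The free $\Ocal$-module $H=\bigoplus_{r\in R}H^1(\Q_r,W)$ carries the perfect symmetric Tate pairing. For $i\le j+2$ we identify $H/2^iH$ with $\bigoplus_r H^1(\Q_r,E'[2^i])$. We have $H=H_{\rm ur}\oplus H_{\rm tr}$, where $H_{\rm ur}$ is the unramified part and $H_{\rm tr}=\bigoplus_r\psi_r\otimes W$ for totally ramified characters $\psi_r$ of order $2^{j+2}$. Both summands are isotropic; for $H_{\rm tr}$ this holds because $-1$ is a $2^{j+2}$-th power in $\Q_r$.

Choose a basis $\ee_1,\dots,\ee_t$ of $H_{\rm ur}$ such that $\ee_1,\dots,\ee_s$ reduce modulo $2^j$ to the localizations of a basis of $\Sel_{2^j}(E')$. Let $\ff_1,\dots,\ff_t$ be the dual basis of $H_{\rm tr}$. The submodule $H'$ spanned by $\ff_1,\dots,\ff_s,\ee_{s+1},\dots,\ee_t$ is isotropic.

Call a prime $q\notin S'\cup R$ \emph{auxiliary} if $q\equiv9\bmod16$, $q$ is a square at every place of $S'\cup R$, and $a_q(E')$ is odd. Frobenius at $q$ has order $3$ on $V$, so the local cohomology at $q$ of any successive extension of copies of $V$ vanishes. In particular, twisting by a product of auxiliary primes changes none of the conditions defining $\Sel_2(E')$.

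For a finite set $T$ of auxiliary primes put $\Q_T=\Q(\sqrt q:q\in T)$ and $\Lambda_T=\Ocal[\Gal(\Q_T/\Q)]$. Let $\sigma_q$ generate the inertia group at $q$, and put $\epsilon_q=\sigma_q-1$. The products $\epsilon_I=\prod_{q\in I}\epsilon_q$ with $I\subseteq T$ form a basis of $\Lambda_T$. Let
\[
\Scal_T\subseteq H^1(\Q_T,W)=H^1(\Q,W\otimes\Lambda_T)
\]
be the $2^{j+2}$-Selmer group of $E'$ over $\Q_T$ with the conditions above $R$ dropped. The places of $S'\cup R$ split completely in $\Q_T$. By Poitou--Tate duality, the image of $\Scal_T$ in $H\otimes\Lambda_T$ is its own annihilator. Being a $\Lambda_T$-module, it is also isotropic for the $\Lambda_T$-bilinear extension of the pairing.

\begin{lemma}\label{LemmaFree}
The localization map $\Scal_T\to(H/H')\otimes\Lambda_T$ is bijective.
\end{lemma}

\begin{proof}
If the kernel is non-zero, it has a non-zero element killed by $2$ and fixed by $\Gal(\Q_T/\Q)$. As $E'(\Q_T)[2]=0$, this element comes from a class $x\in H^1(\Q,V)$. The class $x$ satisfies the Selmer conditions of $E'$ outside $R$ and localizes into $H'/2H'$. By reciprocity it is orthogonal to $\ee_1,\dots,\ee_s$, so its localization is a combination of $\ee_{s+1},\dots,\ee_t$. Then $x$ is unramified at $R$, so $x\in\Sel_2(E')$ and its localization is also a combination of $\ee_1,\dots,\ee_s$. Hence $x=0$. So the map is injective. Both sides have order $\#(H\otimes\Lambda_T)^{1/2}$.
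\end{proof}

For $1\le a\le s$ let $x_a^T\in\Scal_T$ be the unique class that localizes into $\ee_a+H'\otimes\Lambda_T$. Define $s\times s$ matrices $M_I$ over $\Ocal$ by
\[
\langle x_a^T,\ee_b\rangle=\sum_{I\subseteq T}M_I(a,b)\,\epsilon_I\qquad(1\le a,b\le s).
\]
This element is the coefficient of $\ff_b$ in the localization of $x_a^T$. By uniqueness, $M_I$ does not depend on $T\supseteq I$. The relation $\langle x_a^T,x_b^T\rangle=0$ says that $M_I$ is skew-symmetric, so $M_I\bmod2$ is alternating. Reciprocity with $\Sel_{2^j}(E')$ gives $M_\emptyset\equiv0\bmod2^j$. By skew-symmetry in $\Ocal$, the matrix $C=2^{-j}M_\emptyset\bmod2$ is alternating too.

Let $d=\prod_{q\in T}q$. The specialization $\sigma_q\mapsto-1$ turns $W\otimes\Lambda_T$ into $E'^{(d)}[2^{j+2}]$. Suppose that
\begin{equation}\label{EqnGoal}
\sum_{I\subseteq T}(-2)^{\#I}M_I\equiv0\bmod2^{j+1}.
\end{equation}
Then the images of the $x_a^T$ in $H^1(\Q,E'^{(d)}[2^{j+1}])$ are unramified at $R$, so they are Selmer classes. Their localizations show that they span a free $\Z/2^{j+1}\Z$-module of rank $s$. This module is the whole Selmer group, whose $2$-torsion $\Sel_2(E'^{(d)})$ has dimension $s$. So we must find $T$ with $2^j$ elements satisfying \eqref{EqnGoal}.

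\subsection{Prescribing the coefficients}

\begin{lemma}\label{LemmaGoverning}
Suppose that $M_I\equiv0\bmod2$ for all $I\subseteq T$ with $\#I<j$. For each such $I$ let $C_I$ be an alternating $s\times s$ matrix over $\F_2$. There is an auxiliary prime $q\notin T$ with $M_{I\cup\{q\}}\equiv C_I\bmod2$ for all these $I$.
\end{lemma}

\begin{proof}
Let $B$ be the quotient of $\Lambda_T$ by $2$ and by the $\epsilon_I$ with $\#I\ge j$. Let $x_a:G\to V\otimes B$ be a cocycle representing the image of $x_a^T$. By hypothesis it is unramified at $R$. Since $\Gal(\Q_T/\Q)$ is killed by $2$, the $B$-bilinear extension of $e$ is $G$-invariant, with values in the trivial module $B$. The class $x_a\cup x_b\in H^2(\Q,B)$ vanishes at every place, so it vanishes by the Hasse principle for the Brauer group. For $a<b$ choose a cochain $\theta_{ab}:G\to B$ whose coboundary is $x_a\cup x_b$. Let $L\supseteq K\Q_T$ be a finite Galois extension of $\Q$ through which all the functions $x_a,\theta_{ab}$ factor. Let $S''\supseteq S'\cup R\cup T$ be a finite set of places outside which $L$ is unramified.

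Let $q\notin S''$ be an auxiliary prime that is a square at every place of $S''$, and let $F$ be a Frobenius lift at $q$. We claim that for $a<b$,
\begin{equation}\label{EqnGov}
\sum_{I\subseteq T,\ \#I<j}M_{I\cup\{q\}}(a,b)\,\epsilon_I=\theta_{ab}(F^3)\quad\text{in }B.
\end{equation}
The image of $x_a^{T\cup\{q\}}$ in $H^1(\Q,V\otimes B[\epsilon_q]/(\epsilon_q^2))$ is represented by a cocycle $x_a+\epsilon_qz_a$, where the cochain $z_a$ has coboundary $\chi_q\cup x_a$. Hence $\eta=z_a\cup x_b+\chi_q\cup\theta_{ab}$ is a $2$-cocycle with values in $B$, and its local invariants sum to zero. We compute them.

At the places of $S''$ the character $\chi_q$ is trivial, so $z_a$ is a local cocycle and $\eta=z_a\cup x_b$. The invariant is zero on $S'$, because both classes lie in the Kummer image tensored with $B$. It is zero on $T$, where $H^1$ vanishes. At $R$, the class $z_a$ localizes into $H'\otimes B$ and $x_b$ into $\ee_b+H'\otimes B$. So $R$ contributes $\langle z_a,\ee_b\rangle$, which is the left side of \eqref{EqnGov}. At every other place except $q$, the cocycle $\eta$ is inflated from the unramified quotient, and its invariant is zero.

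Finally, $q$ splits in $\Q_T$, so $1+F+F^2=0$ on $V\otimes B$ and $x_b(F^3)=0$. Thus $x_b$ vanishes identically over the unramified cubic extension of $\Q_q$. There $\theta_{ab}$ is an unramified homomorphism and $\chi_q$ is ramified, so the invariant of $\eta$ is $\theta_{ab}(F^3)$. As the extension has odd degree, this is also the invariant over $\Q_q$. This proves \eqref{EqnGov}.

Choose $h\in G$ that has order $3$ on $V$, fixes $\mu_8$ and the square roots of the primes in $S''$, and does not fix $\mu_{16}$. This is possible because these numbers generate an abelian $2$-extension of $\Q$, whose subfield generated by $\mu_8$ and the square roots contains $\sqrt{\Delta_E}$ and is multiquadratic. Let $G_1=\Gal(\overline\Q/K\Q_T)$, and let $c$ be a product of commutators in $G_1$. By Chebotarev's theorem there is $q$ as above whose Frobenius agrees with $hc$ on $L$. The matrices $M_{I\cup\{q\}}\bmod 2$ are alternating. So it remains to show that the values $\theta_{ab}((hc)^3)$, $a<b$, can be prescribed arbitrarily by varying $c$.

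The $x_a$ are homomorphisms on $G_1$. Let $G_2\subseteq G_1$ be their common kernel, which is normal in $G$ and contains $c$. For $g\in G$ and $c'\in G_2$, the coboundary relation gives $\theta_{ab}(gc')=\theta_{ab}(c'g)=\theta_{ab}(g)+\theta_{ab}(c')$. So $\theta_{ab}$ is a conjugation-invariant homomorphism on $G_2$, and
\[
\theta_{ab}((hc)^3)=\theta_{ab}(h^3)+\theta_{ab}(c).
\]
For $h_1,h_2\in G_1$, comparing $\theta_{ab}(h_1h_2)$ with $\theta_{ab}(h_2h_1)$ gives
\begin{equation}\label{EqnThetaComm}
\theta_{ab}([h_1,h_2])=e(x_a(h_1),x_b(h_2))+e(x_a(h_2),x_b(h_1)).
\end{equation}

The map $(x_a)_a:G_1\to(V\otimes B)^s$ is surjective. Indeed, $K$ and $\Q_T$ are linearly disjoint, so the image, being $G$-stable, is a module over $\End(V)\otimes B$. Modulo the maximal ideal of $B$ the $x_a$ form a basis of $\Sel_2(E')$. They remain independent on $G_1$, since $H^1(\Gal(K\Q_T/\Q),V)=0$. As $V$ is absolutely irreducible, they map $G_1$ onto $V^s$, and Nakayama's lemma applies.

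Given $a<b$ and $\beta\in B$, take $u,u'\in V$ with $e(u,u')=1$. Choose $h_1,h_2$ with $x_a(h_1)=u\otimes\beta$, $x_b(h_2)=u'\otimes 1$, and all other values zero. By \eqref{EqnThetaComm}, $\theta_{ab}([h_1,h_2])=\beta$, while the other $\theta_{a'b'}$ with $a'<b'$ vanish on $[h_1,h_2]$. Products of such commutators give the required $c$.
\end{proof}

\subsection{Cancelling the lower terms}
Lemma \ref{LemmaGoverning} controls the $M_I$ only modulo $2$. For their remaining digits we use the following case of the Ramsey theorem for ordered structures \cite{NR,AH}. \emph{Let $\Hcal$ be a finite $j$-uniform hypergraph and let $m\ge1$. There is a finite $j$-uniform hypergraph $\Hcal'$ with the following property. For any colouring with $m$ colours of the sets of fewer than $j$ vertices of $\Hcal'$, there is an induced copy of $\Hcal$ on which the colour of such a set depends only on its size.} (The theorem is usually stated for one size at a time; apply it $j-1$ times.)

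\begin{proof}[Proof of Proposition \ref{PropDeep}]
Let $\Hcal$ have $2^j$ vertices and exactly one edge. Let $m$ be the number of $s\times s$ matrices over $\Ocal$, and take $\Hcal'$ as above. Applying Lemma \ref{LemmaGoverning} once for each vertex, we label the vertices of $\Hcal'$ by distinct auxiliary primes so that, for every set $I$ of at most $j$ vertices,
\[
M_I\equiv C\bmod2\ \text{ if $I$ is an edge},\qquad M_I\equiv0\bmod2\ \text{ otherwise}.
\]
Colour each $I$ with $\#I<j$ by $M_I$, and let $T$ be the vertex set of the resulting copy of $\Hcal$.

Consider the sum in \eqref{EqnGoal} modulo $2^{j+1}$. For $1\le i<j$, the subsets of size $i$ all have the same $M_I$. They contribute a multiple of $2^i\binom{2^j}{i}$, whose valuation is $i+j-v_2(i)\ge j+1$. The subsets of size greater than $j$ contribute $0$. The subsets of size $j$ contribute $2^jC$, and so does the empty set. Therefore \eqref{EqnGoal} holds.
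\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDeep}]
Only finitely many classes in $H^1(\Q,V)$ are unramified outside $S$. Each non-zero one remains non-zero over $K$, so it is locally non-trivial at some prime $p\notin S$. Choose one such prime for each class, and let $D_0$ be the product of the distinct $p^*$. By Lemma \ref{LemmaLocal}, an unramified class in the Kummer image of a ramified twist is zero. So if $D_0\mid D_1$, every non-zero class in $\Sel_2(E^{(D_1)})$ ramifies outside $S$.

Apply Proposition \ref{PropSharp} with this $D_0$, with a prime $p_0$ attaining $\gamma(E)$, and with $n$ large. We obtain $D_1$ coprime to $2N$ such that $s=s(E^{(D_1)})$ is as large as we wish and $\sum_{p\mid D_1}w_p\le\gamma(E)s+O_E(1)$. Now apply Proposition \ref{PropDeep} for $j=1,\dots,k-1$ in turn. The $2$-Selmer group does not change, so the hypothesis on ramification persists. We arrive at a fundamental discriminant $D$, coprime to $2N$, with $\Sel_{2^k}(E^{(D)})\simeq(\Z/2^k\Z)^s$. It has fewer than $2^k$ prime factors $q$ not dividing $D_1$, and each of them has $w_q=v_2(q-1)=3$. Lemma \ref{LemmaUpper} gives the asserted bound.
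\end{proof}

\end{document}
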